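\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\T}{{\mathbb{T}}}
\newcommand{\E}{{\mathbb{E}}}
\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\cA}{{\mathcal{A}}}
\newcommand{\cZ}{{\mathcal{Z}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{{\rm op}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ran}{Ran}

\allowdisplaybreaks \numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Relaxation Enhancement by General Flows]
{Relaxation Enhancement by Flows with General Time Dependence}
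\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kiselev, Shterenberg, and Zlato\v s characterized the time-periodic
Lipschitz incompressible flows that enhance relaxation. We remove both
periodicity and regularity, and we replace the dichotomy by an exact
formula. For every incompressible flow of bounded kinetic energy, the
norm of the advection-diffusion solution operator over a time $\tau$,
maximized over the starting time, tends to $e^{-\Lambda\tau}$ as the
amplitude grows. Here $\Lambda\in(0,\infty]$ is the least mean Dirichlet
energy of an inviscid solution for a flow in the hull. For stationary
ergodic flows we identify the almost sure asymptotics of the solution
operator itself, in operator norm. Examples show that the eigenfunction
criterion fails for log-Lipschitz periodic flows and for analytic
quasi-periodic flows. The proofs use the algebra of $H^1$ first
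integrals of the two-point motion.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the speed at which a strong time-dependent
incompressible flow drives a diffusing scalar to equilibrium. Let $M$ be
a smooth compact connected Riemannian manifold. A smooth boundary is
allowed, and $\Delta$ is then the Neumann Laplacian. Let $L^2_\sigma$ be
the space of square integrable vector fields $v$ with
$\int_M v\cdot\nabla f=0$ for all $f\in H^1(M)$. A {\it flow} is an
element $u$ of $L^2_{\rm loc}(\R;L^2_\sigma)$. It has {\it bounded
energy} if $\sup_s\int_s^{s+1}\|u(t)\|^2dt<\infty$, where $\|\cdot\|$
always denotes an $L^2$ norm. The equation is
\begin{equation}\label{ad}
\partial_t\phi^A+Au(x,At)\cdot\nabla\phi^A=\Delta\phi^A,\qquad
\phi^A(0)=\phi_0,
\end{equation}
with $A\gg1$, and its inviscid counterpart is
\begin{equation}\label{tr}
\partial_t\psi+u\cdot\nabla\psi=0.
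\end{equation}
For both equations, a {\it solution} will mean a weak solution that
belongs to $L^2(I;H^1(M))$ for every compact time interval $I$ in its
domain. Such solutions are continuous in $L^2(M)$ and are determined by
their initial values (Lemma~\ref{energy}). They always exist for
\eqref{ad}, while \eqref{tr} may have only constant ones.

The mean of $\phi^A$ is conserved, so we work in the space $H$ of real
mean-zero functions in $L^2(M)$. We write $S^A_u(\tau)$ for the operator
$\phi_0\mapsto\phi^A(\tau)$ on $H$, and
$\theta_su\equiv u(\cdot,\cdot+s)$.

\begin{definition}
A flow $u$ is {\it relaxation-enhancing} if $\|S^A_u(\tau)\|_\op\to0$ as
$A\to\infty$, for every $\tau>0$. It is {\it uniformly
relaxation-enhancing} if the same is true of
$\sup_{s\in\R}\|S^A_{\theta_su}(\tau)\|_\op$.
\end{definition}

The first notion is due to Constantin, Kiselev, Ryzhik, and Zlato\v s
\cite{CKRZ}. They proved that a steady Lipschitz flow has this property
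exactly when $u\cdot\nabla$ has no nonconstant eigenfunction in $H^1$.
Kiselev, Shterenberg, and Zlato\v s \cite{KSZ} proved the same for
$p$-periodic Lipschitz flows, with the period operator $U(p)$ of
\eqref{tr} in place of $u\cdot\nabla$. More is known in the steady case.
Wei \cite{Wei} weakened the Lipschitz hypothesis to continuity. Franke,
Hwang, Pai, and Sheu \cite{FHPS} found the limit of the spectral gap,
following the work \cite{BHN} on the Dirichlet problem. See also
\cite{Zl} for unbounded domains and \cite{SW} for time averages. For
aperiodic flows there are sufficient conditions in terms of mixing
\cite{CDE,FI} and results on particular random models, such as
\cite{BBP}. The only necessary and sufficient condition beyond
periodicity that we know of is due to Coti Zelati, Hairer, and
Villringer \cite{CHV}. It concerns drifts that are $C^2$ in space and
white in time, and the obstruction is a finite-dimensional invariant
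subspace of $H^1$.

We will treat all flows of bounded energy, and compute the limiting rate
of relaxation as well. Let
\begin{equation}\label{mu}
\mu(u)\equiv\inf_\psi\ \liminf_{T\to\infty}\frac1T\int_0^T
\|\nabla\psi(t)\|^2dt,
\end{equation}
where $\psi$ ranges over solutions of \eqref{tr} on $[0,\infty)$ with
$\psi(0)\in H$ and $\|\psi(0)\|=1$. We use the conventions
$\inf\emptyset=\infty$ and $e^{-\infty}=1/\infty=0$. The {\it hull}
$\Omega(u)$ is the closure of $\{\theta_su:s\in\R\}$ under weak $L^2$
convergence on bounded time intervals. Put
\[
\Lambda(u)\equiv\inf_{v\in\Omega(u)}\mu(v).
\]
Our main result is the following.

\begin{theorem}\label{main}
Let $u$ be a flow of bounded energy. Then for every $\tau>0$,
\begin{equation}\label{mainlim}
\lim_{A\to\infty}\ \sup_{s\in\R}\|S^A_{\theta_su}(\tau)\|_\op
=e^{-\Lambda(u)\tau},
\end{equation}
and the infimum defining $\Lambda(u)$ is attained. In particular, $u$ is
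uniformly relaxation-enhancing if and only if
$\frac1T\int_0^T\|\nabla\psi\|^2dt\to\infty$ for every $v\in\Omega(u)$
and every nonconstant solution of $\partial_t\psi+v\cdot\nabla\psi=0$ on
$[0,\infty)$.
\end{theorem}

{\it Remarks.} 1. Square integrability of $u$ is the natural limit for
this problem. Below it, solutions of \eqref{ad} need not be unique
\cite{MS}.
\smallskip

2. For a completely general flow we characterize only the uniform
notion. For periodic and for stationary ergodic flows,
Theorems~\ref{periodic} and~\ref{ergodic} also characterize the original
one.
\smallskip

If $u$ is $p$-periodic, a {\it Floquet solution} is a complex solution
of \eqref{tr} on $\R$ with $\psi(t+p)=e^{iE}\psi(t)$ for some $E\in\R$.
Let $r_A$ be the spectral radius of $S^A_u(p/A)$. Then
$\gamma_A\equiv-\frac Ap\log r_A$ is the exponential decay rate of
$\|S^A_u(\tau)\|_\op$ as $\tau\to\infty$.

\begin{theorem}\label{periodic}
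Let $u$ be a $p$-periodic flow. Then $\Lambda(u)=\mu(u)$, and this
number is the minimum of $\frac1p\int_0^p\|\nabla\psi\|^2dt$ over
mean-zero Floquet solutions of norm one (or $\infty$ if there are none).
Moreover,
\begin{equation}\label{perlim}
\lim_{A\to\infty}\|S^A_u(\tau)\|_\op=e^{-\mu(u)\tau}\quad(\tau>0),
\qquad\qquad\lim_{A\to\infty}\gamma_A=\mu(u).
\end{equation}
Thus $u$ is relaxation-enhancing if and only if all its Floquet
solutions are constant.
\end{theorem}

{\it Remark.} If $u$ is Lipschitz, then the evolution \eqref{tr} is
locally bounded on $H^1$, so nonzero Floquet solutions correspond to
$H^1$ eigenfunctions of $U(p)$. The last sentence of the theorem is then
the main theorem of \cite{KSZ}. It was noted in \cite{KSZ} that a link
between the principal eigenvalue and short-time relaxation was missing
on compact manifolds. For steady smooth flows one follows from
\cite{FHPS}, and \eqref{perlim} provides one for all periodic flows.
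\smallskip

Two examples show that the criterion of \cite{KSZ} has to be changed
when either of its hypotheses is dropped.

\begin{example}
Let $M=(\R/2\pi\Z)^2$ and $W(y)\equiv\sum_{n\ge1}2^{-n}\cos(2^ny)$.
This function is log-Lipschitz and nowhere differentiable \cite{Ha}, so
it is not in $H^1$ on any interval. (Weierstrass shears were used to
enhance dissipation in \cite{Wei}.) Fix $0\not\equiv h\in
C_c^\infty(0,1)$. Let $u$ be the $2$-periodic flow equal to
$h'(t)(W(x_2),0)$ for $t\in[0,1]$ and to $h'(t-1)(0,W(x_1))$ for
$t\in[1,2]$. Every particle is back at its starting point at time $2$,
so $U(2)$ is the identity. Nevertheless, $u$ is relaxation-enhancing.

Indeed, the Fourier coefficients in $x_1$ of a solution of \eqref{tr}
satisfy $\psi_k(t)=e^{-ikh(t)W}\psi_k(0)$ on $[0,1]$. Choose $t_1,t_2$
with $h(t_1)\ne h(t_2)$ and $\psi(t_1),\psi(t_2)\in H^1$. If $k\neq0$
and $\psi_k(t_1)\not\equiv0$, then $\psi_k(t_2)/\psi_k(t_1)$ is in $H^1$
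on some interval. Hence so is $W$, a contradiction. Thus $\psi(1)$ does
not depend on $x_1$. The same argument on $[1,2]$ shows that it does not
depend on $x_2$, so $\psi$ is constant and Theorem~\ref{periodic}
applies.
\end{example}

\begin{example}
Eliasson \cite{El} proved that there are a rationally independent vector
$\alpha\in\R^d$ and an analytic $F:\T^d\to so(3)$ such that the system
$\omega'=\alpha$, $X'=F(\omega)X$ is ergodic on $\T^d\times SO(3)$ with
Haar measure. On $M=S^2$, consider the quasi-periodic flows
$u_\omega(x,t)\equiv F(\omega+t\alpha)x$. Their inviscid evolutions
$U_\omega(t)$ act by rotations and commute with $\Delta$, so no
$u_\omega$ is relaxation-enhancing.

However, there is no eigenfunction, even in the weak sense of a
measurable family of complex mean-zero $\Psi(\omega)\in
L^2(S^2)\setminus\{0\}$ with
$U_\omega(t)\Psi(\omega)\in\mathbb C\Psi(\omega+t\alpha)$. For such a
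family, the line spanned by $\Psi(\omega)\circ X$ would be an invariant
function of $(\omega,X)$, hence almost everywhere constant. This line
would be preserved by all rotations, which is only possible for the line
of constants.
\end{example}

Theorems~\ref{main} and~\ref{periodic} will be derived from a more
precise result on stationary flows. Let $(\Omega,\PP)$ be a standard
probability space with a jointly measurable ergodic group
$\{\theta_t\}_{t\in\R}$ of measure-preserving maps. Let
$\hat u\in L^2(\Omega;L^2_\sigma)$ and
$u_\omega(t)\equiv\hat u(\theta_t\omega)$. This covers periodic,
quasi-periodic, and almost periodic flows, and stationary ergodic random
flows of finite mean kinetic energy. It does not cover the white noise
of \cite{CHV}.

\begin{theorem}\label{ergodic}
There are nonrandom $0<\mu_1\le\mu_2\le\dots\le\infty$ with
$\mu_j\to\infty$, and a $\theta$-invariant set $\Omega_0$ of full
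measure, such that the following holds for each $\omega\in\Omega_0$. We
have $\mu(u_\omega)=\mu_1$. Equation \eqref{tr} with $u=u_\omega$ has
solutions $\psi_j$ on $\R$, one for each finite $\mu_j$, which are
orthonormal in $H$ at all times and satisfy
\begin{equation}\label{meanen}
\lim_{T\to\infty}\frac1T\int_0^T\la\nabla\psi_j,\nabla\psi_l\ra\,dt
=\mu_j\delta_{jl}.
\end{equation}
For every $\tau_0>0$,
\begin{equation}\label{avg}
\lim_{A\to\infty}\ \sup_{\tau\ge\tau_0}\Big\|S^A_{u_\omega}(\tau)
-\sum_{\mu_j<\infty}e^{-\mu_j\tau}\la\,\cdot\,,\psi_j(0)\ra\,
\psi_j(A\tau)\Big\|_\op=0.
\end{equation}
In particular, $\|S^A_{u_\omega}(\tau)\|_\op\to e^{-\mu_1\tau}$, and
$u_\omega$ is relaxation-enhancing if and only if
$\mu(u_\omega)=\infty$.
\end{theorem}

Formula \eqref{avg} is an averaging principle; classical ones for
special smooth flows can be found in \cite{FW,Kr}. Our proof does not
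use the RAGE theorem or an inviscid evolution on $H$, which need not be
well defined here. We show instead that the stationary $H^1$ solutions
of the two-point transport equation form an algebra of Hilbert--Schmidt
operators. The Dirichlet form is diagonalized by projections in this
algebra, and long-time averages of tensor products of viscous solutions
converge to its elements.

Two of the tools are borrowed. Extracting finite-dimensional invariant
spaces from invariant Hilbert--Schmidt kernels is classical in ergodic
theory \cite{Fu,Zi}, and was applied to dissipation enhancement in
\cite{CHV}. Taking weak limits along one typical trajectory is the
stochastic two-scale method of \cite{ZP}.

Theorem~\ref{ergodic} is proved in Section~\ref{sec2} and
Theorem~\ref{main} in Section~\ref{sec3}. Section~\ref{sec4} contains
the proof of Theorem~\ref{periodic} and an application to flows built
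from independent pieces.

\section{Proof of Theorem \ref{ergodic}}\label{sec2}

With $\eps\equiv A^{-1}$, a change of the time scale turns \eqref{ad}
into
\begin{equation}\label{eq}
\partial_t\phi+u\cdot\nabla\phi=\eps\Delta\phi,
\end{equation}
and $S^A_u(\tau)\phi(0)=\phi(\tau/\eps)$. We also allow $\eps=0$ in
\eqref{eq}. All functions in this section are real.

Let $e_0,e_1,\dots$ be an orthonormal eigenbasis of $-\Delta$, with
eigenvalues $0=\lambda_0<\lambda_1\le\dots$. Let $X$ be $M$ or
$M\times M$. On $M\times M$, the symbol $u$ stands for the
incompressible field $(u(x,t),u(y,t))$. A {\it test function} is a
finite linear combination of the $e_i$, or of the $e_i\otimes e_j$ when
$X=M\times M$. We denote the dual of $H^1$ by $H^{-1}$. For
$g\in L^2(I;H^1(X))$ and $f\in L^2(I;H^{-1}(X))$, the equation
$\partial_tg+u\cdot\nabla g=f$ means that
\begin{equation}\label{weak}
\frac d{dt}\la g,\zeta\ra=\la g,u\cdot\nabla\zeta\ra+\la f,\zeta\ra
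\end{equation}
in distributions, for every test function $\zeta$. Note that
$\la g,u\cdot\nabla\zeta\ra=-\int_X\zeta\,u\cdot\nabla g$ and that
$u\cdot\nabla g\in L^1(I\times X)$. When $X=M\times M$ and $f=0$, we
call $g$ a {\it two-point solution}.

The first lemma is essentially known; see \cite{BCC} for uniqueness and
\cite{Po} for the continuity argument.

\begin{lemma}\label{energy}
Let $I$ be compact and $\partial_tg_l+u\cdot\nabla g_l=f_l$ for $l=1,2$.

(i) We have $g_l\in C(I;L^2(X))$, and $\la g_1,g_2\ra$ is absolutely
continuous with derivative $\la f_1,g_2\ra+\la f_2,g_1\ra$.

(ii) If $X=M$, then $g_1\otimes g_2$ solves the equation on $M\times M$
with right side $f_1\otimes g_2+g_1\otimes f_2$.

(iii) For $\eps>0$, equation \eqref{eq} has a solution on $[0,\infty)$
for each initial value in $H$. For $\eps\ge0$, solutions conserve the
mean, are determined by their initial values, and satisfy
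\begin{equation}\label{en}
\|\phi(t)\|^2+2\eps\int_s^t\|\nabla\phi\|^2=\|\phi(s)\|^2\qquad(s\le t).
\end{equation}
\end{lemma}

\begin{proof}
(i) By polarization it suffices to consider a single pair $g,f$. Let
$J_h\equiv e^{h\Delta}$. It is a strongly continuous contraction
semigroup on $L^1$, $H^1$, and $H^{-1}$, and for $h>0$ it maps each of
these boundedly into $H^1$. So $g_h\equiv J_hg\in W^{1,1}(I;H^1)$ and
$g_h'=J_h(f-u\cdot\nabla g)$. Define $\beta_k$ by $\beta_k(0)=0$ and
$\beta_k'(z)=\max\{-k,\min\{z,k\}\}$. For $z\equiv g_h-g_{h'}$,
\[
\int_I\Big|\frac d{dt}\int_X\beta_1(z)\Big|\,dt\le
\|(J_h-J_{h'})(u\cdot\nabla g)\|_{L^1(I\times X)}
+2\|f\|_{L^2H^{-1}}\|z\|_{L^2H^1}.
\]
The right side and $\int_I\int_X\beta_1(z)$ tend to $0$ as $h,h'\to0$.
Hence $\sup_I\int_X\beta_1(z)\to0$, and so $g_h\to g$ in $C(I;L^1)$.

Next, for all $s,t\in I$,
\[
\int_X\beta_k(g_h)\Big|_s^t=\int_s^t\la J_hf,\beta_k'(g_h)\ra
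-\int_s^t\int_X\beta_k'(g_h)\,J_h(u\cdot\nabla g).
\]
As $h\to0$, we have $\beta_k'(g_h)\to\beta_k'(g)$ boundedly in measure
and weakly in $L^2H^1$. The last integral therefore tends to
$\int_s^t\int_Xu\cdot\nabla\beta_k(g)=0$, and we get
$\int_X\beta_k(g)|_s^t=\int_s^t\la f,\beta_k'(g)\ra$. Fix $s$ with
$g(s)\in L^2$ and let $k\to\infty$. This gives
$\|g(t)\|^2-\|g(s)\|^2=2\int_s^t\la f,g\ra$ for every $t\in I$.
Continuity of the norm and continuity in $L^1$ imply continuity in
$L^2$.

(ii) By (i), $g_1\otimes g_2\in L^2H^1$ and the stated right side is in
$L^2H^{-1}$. Now differentiate $\la g_1,e_i\ra\la g_2,e_j\ra$.

(iii) The matrix $\la e_j,u\cdot\nabla e_i\ra$ is antisymmetric, with
entries in $L^2_{\rm loc}(\R)$. So the Galerkin approximations satisfy
\eqref{en}, and for $\eps>0$ any weak limit of them is a solution. The
other claims follow from (i).
\end{proof}

We identify $R\in H\otimes H\subset L^2(M\times M)$ with the
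Hilbert--Schmidt operator $Rz=\int_MR(\cdot,y)z(y)\,dy$ on $H$. Thus
$\|R\|$ is the Hilbert--Schmidt norm, $R^*(x,y)=R(y,x)$, and
\begin{equation}\label{hs}
\|\nabla_xR\|^2=\|(-\Delta)^{1/2}R\|^2
=\sum_i\lambda_i\la RR^*e_i,e_i\ra.
\end{equation}
The next lemma recovers solutions of \eqref{tr} from a two-point
solution.

\begin{lemma}\label{split}
Let $R$ be a two-point solution on $\R$ with values in $H\otimes H$.
Suppose that $R(0)=\sum_j\alpha_j\,\xi_j\otimes\eta_j$, where
$\alpha_j\ne0$ and both $\{\xi_j\}$ and $\{\eta_j\}$ are orthonormal in
$H$. Then $\xi_j,\eta_j$ are the values at time $0$ of solutions
$\xi_j(t),\eta_j(t)$ of \eqref{tr} on $\R$, and
\[
R(t)=\sum_j\alpha_j\,\xi_j(t)\otimes\eta_j(t)\qquad(t\in\R).
\]
\end{lemma}

\begin{proof}
Fix $j$. Let $w^\eps$ solve \eqref{eq} with $\eps>0$ and
$w^\eps(0)=\eta_j/\alpha_j$, and put $g^\eps(t)\equiv R(t)w^\eps(t)$. A
test function $\zeta$ on $M$ solves the transport equation with right
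side $u\cdot\nabla\zeta$. Lemma~\ref{energy}, applied to $R$ and
$\zeta\otimes w^\eps$, therefore gives
\[
\la g^\eps(t),\zeta\ra=\la\xi_j,\zeta\ra
+\int_0^t\la g^\eps,u\cdot\nabla\zeta\ra
-\eps\int_0^t\la\nabla_yR,\zeta\otimes\nabla w^\eps\ra.
\]
By \eqref{en}, the last term is $O(\sqrt\eps)$ locally uniformly in $t$.
Also, $\|\nabla g^\eps\|\le|\alpha_j|^{-1}\|\nabla_xR\|$. So along a
sequence $\eps\to0$, the $g^\eps$ converge weakly in each
$L^2([0,T];H^1)$ to a solution of \eqref{tr} with initial value $\xi_j$.
The same argument for $R(-t)$ and $-u(-t)$ extends it to negative times.
Using $R^*$ we obtain $\eta_j(t)$.

By Lemma~\ref{energy}, the functions $\xi_j(t)\otimes\eta_j(t)$ remain
orthonormal, their inner products with $R(t)$ remain equal to
$\alpha_j$, and $\|R(t)\|^2=\sum_j\alpha_j^2$. The expansion is the case
of equality in Bessel's inequality.
\end{proof}

We now turn to stationary flows. Let $\cA$ be the set of all
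$R\in L^2(\Omega;H^1(M\times M))$ with values in $H\otimes H$ such that
for almost every $\omega$, the function $t\mapsto R(\theta_t\omega)$
agrees almost everywhere with a two-point solution for $u_\omega$ on
$\R$.

This condition can be expressed by countably many linear equations. For
a bounded measurable $b$ on $\Omega$ and $\chi\in C_c(\R)$, let
$b_\chi(\omega)\equiv\int\chi(s)b(\theta_{-s}\omega)\,ds$. If
$\chi\in C^1_c(\R)$, then
$\frac d{dt}b_\chi(\theta_t\omega)=b_{\chi'}(\theta_t\omega)$. For
\begin{equation}\label{Z}
Z\equiv b_{\chi'}\,\zeta+b_\chi\,\hat u\cdot\nabla\zeta,\qquad
\zeta=e_i\otimes e_j,
\end{equation}
invariance of $\PP$ gives
\[
\E\la Z,R\ra=\E\Big[b(\omega)\int
\Big(\chi'(s)\la R(\theta_s\omega),\zeta\ra
+\chi(s)\la R(\theta_s\omega),u_\omega(s)\cdot\nabla\zeta\ra\Big)ds\Big].
\]
Fix a countable algebra $\mathcal B$ generating the $\sigma$-algebra of
$\Omega$ modulo null sets. Let $\cZ_0$ consist of the functions
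\eqref{Z} with $b=1_B$, $B\in\mathcal B$, and with $\chi$ in a countable
set that contains a dense subset of each $C^1_c(-N,N)$. Then an
$H\otimes H$-valued $R\in L^2(\Omega;H^1)$ belongs to $\cA$ if and only
if $\E\la Z,R\ra=0$ for all $Z\in\cZ_0$. In particular, $\cA$ is a
closed subspace of $L^2(\Omega;H^1)$.

On $\cA$ we use the two symmetric forms
\[
(R,R')\equiv\E\la R,R'\ra,\qquad
a(R,R')\equiv\E\la\nabla_xR,\nabla_xR'\ra.
\]
We call $P\in\cA$ a {\it projection} if $P(\omega)$ is almost surely an
orthogonal projection.

\begin{lemma}\label{alg}
(i) If $R,R'\in\cA$, then $\la R,R'\ra$ is almost surely constant, and
$R^*,RR'\in\cA$.

(ii) If $R_n\in\cA$ are orthonormal for $(\cdot,\cdot)$, then
$\E\|\nabla R_n\|^2\to\infty$. The embedding of $\cA$ in
$L^2(\Omega;H\otimes H)$ is compact.

(iii) Every $R=R^*\in\cA$ has the form $\sum_m\alpha_mQ_m$, with
nonrandom $\alpha_m\ne0$ and nonzero projections $Q_m\in\cA$ whose
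ranges are mutually orthogonal.
\end{lemma}

\begin{proof}
By ergodicity and Fubini's theorem, a measurable function that is
essentially constant along almost every orbit is almost surely constant.

(i) This observation applies to $\la R,R'\ra$ by Lemma~\ref{energy}.
Clearly $R^*\in\cA$. We have
$\|\nabla(RR')\|\le\|\nabla R\|\,\|R'\|+\|R\|\,\|\nabla R'\|$, and
$\|R\|,\|R'\|$ are constants, so $RR'\in L^2(\Omega;H^1)$. Along an
orbit, expand $R$ and $R'$ by Lemma~\ref{split}, starting from their
singular value decompositions. The product of two partial sums is a
finite sum of terms
$\alpha_j\alpha_l'\la\eta_j,\xi_l'\ra\,\xi_j\otimes\eta_l'$. The
coefficients are constant in time, so this product satisfies
\eqref{weak} with $f=0$. These products converge to $RR'$ in
$L^2(M\times M)$ uniformly in time. Hence $RR'$ satisfies \eqref{weak}
too.

(ii) By (i), the $R_n(\omega)$ are almost surely orthonormal in
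$L^2(M\times M)$. Rellich's theorem gives
$\|\nabla R_n(\omega)\|\to\infty$, and Fatou's lemma gives the first
claim. Consequently the self-adjoint operator associated with the closed
form $\E\|\nabla R\|^2$ on $\cA$ has a finite-dimensional spectral
subspace for every bounded interval. This is the second claim.

(iii) By Lemma~\ref{split} with $\eta_j=\xi_j$, the nonzero eigenvalues
of $R$ and their multiplicities are essentially constant along almost
every orbit. So they are nonrandom. Let $Q_m$ be the eigenprojection for
the eigenvalue $\alpha_m$. It is a continuous function of $R$, hence
measurable. Along an orbit it is a finite sum of terms
$\xi_j(t)\otimes\xi_j(t)$, hence a two-point solution. Finally,
$|\alpha_m|\,\|\nabla Q_m\|\le\|\nabla R\|$ by \eqref{hs} and symmetry.
\end{proof}

Next we diagonalize $a$ by projections.

\begin{lemma}\label{diag}
There are $\lambda_1\le\nu_1\le\nu_2\le\dots\le\infty$ with
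$\nu_k\to\infty$, and projections $P_k\in\cA$ with mutually orthogonal
ranges, such that $P_k=0$ exactly when $\nu_k=\infty$ and the following
holds. With $\Pi_k\equiv P_1+\dots+P_k$ and $\Pi_0\equiv0$, every
$R\in\cA$ satisfies
\begin{align}
a(P_k,R)&=\nu_k\,(P_k,R)&&\text{if }\nu_k<\infty,\label{EL}\\
\E\|(1-\Pi_k)R\|^2&\le\nu_{k+1}^{-1}\,a(R,R)&&\text{for all }k\ge0.
\label{gap}
\end{align}
\end{lemma}

\begin{proof}
The derivative in $a$ acts only on the first variable. So for
$R,R',Q\in\cA$,
\[
a(RQ,R')=a(R,R'Q^*),\qquad(RQ,R')=(R,R'Q^*).
\]
Suppose that $P_1,\dots,P_k$ satisfying \eqref{EL} have been found, and
let $\cA_k\equiv\{R\in\cA:\Pi_kR=0\}$. For $j\le k$, $R\in\cA$, and
$R'\in\cA_k$,
\[
a(P_jR,R')=a(P_j,R'R^*)=\nu_j(P_j,R'R^*)=\nu_j(P_jR,R')=0.
\]
Thus the decomposition $\cA=\Pi_k\cA\oplus\cA_k$ is orthogonal for both
forms. Define $\nu_{k+1}$ as the infimum of $a(R,R)/(R,R)$ over
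$\cA_k\setminus\{0\}$. Then \eqref{gap} holds. If $\cA_k=\{0\}$, we set
$\nu_l=\infty$ and $P_l=0$ for all $l>k$ and stop.

Otherwise, take $0\ne R\in\cA_k$ and write $RR^*=\sum_m\alpha_mQ_m$ by
Lemma~\ref{alg}. Then $\alpha_m>0$ and $Q_m\in\cA_k$, and by \eqref{hs},
\begin{equation}\label{convex}
a(R,R)=\sum_m\alpha_m\,a(Q_m,Q_m),\qquad
(R,R)=\sum_m\alpha_m\,(Q_m,Q_m).
\end{equation}
So the infimum does not change if it is taken over symmetric $R$ only.
For these, $2a(R,R)=\E\|\nabla R\|^2$, and Lemma~\ref{alg}(ii) shows
that the infimum is attained. By \eqref{convex} it is then attained at a
projection, which we call $P_{k+1}$. The Euler--Lagrange equation is
\eqref{EL} for $P_{k+1}$ and $R\in\cA_k$. For $R\in\Pi_k\cA$ both sides
of that identity vanish. This completes the inductive step.

If the process never stops, then $\nu_k\to\infty$ by
Lemma~\ref{alg}(ii), applied to the normalized $P_k$.
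\end{proof}

The rank $d_k=\|P_k\|^2$ is finite and nonrandom. We define
$\mu_1,\mu_2,\dots$ by listing each finite $\nu_k$ exactly $d_k$ times,
and continuing with $\infty$ if this list ends. In particular,
$\mu_1=\nu_1$.

Fix everywhere defined versions of $\hat u$ and the $P_k$. Let $\cZ$ be
a countable set of functions that is dense in
$L^2(\Omega;H^{-1}(M\times M))$ and closed under rational linear
combinations. We require it to contain $\cZ_0$, all $1_B\,e_i\otimes
e_j$ with $B\in\mathcal B$, all $P_k$, and
\[
Z_k\equiv-\Delta_xP_k-\nu_kP_k\qquad(\nu_k<\infty).
\]
Write $\Av_TF\equiv\frac1T\int_0^TF(t)\,dt$. Let $\Omega_0$ be the set
of $\omega$ with the following three properties.
\begin{enumerate}
\item[(a)] $u_\omega\in L^2_{\rm loc}(\R;L^2_\sigma)$.
\item[(b)] If $F=\|Z\|^2_{H^{-1}}$ with $Z\in\cZ$, or
$F=\|\nabla P_k\|^2$, then $F(\theta_t\omega)$ is locally integrable on
$\R$ and $\Av_TF(\theta_t\omega)\to\E F$.
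\item[(c)] Each $P_k(\theta_t\omega)$ agrees for almost every $t$ with a
two-point solution $P_k(t)$ on $\R$. The $P_k(t)$ are orthogonal
projections in $H$ of ranks $d_k$, with mutually orthogonal ranges.
\end{enumerate}
This set is invariant. It has full measure by Birkhoff's theorem,
Fubini's theorem, and continuity of two-point solutions.

From now on $\omega\in\Omega_0$ is fixed and $u=u_\omega$. Choose an
orthonormal basis of each $\Ran P_k(0)$. Lemma~\ref{split} extends it to
solutions of \eqref{tr} that form an orthonormal basis of $\Ran P_k(t)$
for all $t$. Listed in order, these solutions are the $\psi_j$.

Let $T_n\to\infty$. We call a sequence $g_n$ {\it admissible} if each
$g_n$ is an $H$-valued solution of \eqref{eq} on $[0,T_n]$ with
diffusivity $\eps_n\ge0$, and
\[
\eps_n\to0,\qquad\|g_n(0)\|\le1,\qquad
\sup_n\Av_{T_n}\|\nabla g_n\|^2<\infty.
\]
The constant sequence $\psi_j$ is admissible by (b), because
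$\|\nabla\psi_j\|\le\|\nabla P_k\|$ when $\psi_j\in\Ran P_k$.

\begin{lemma}\label{twoscale}
Let $g_n$ and $\tilde g_n$ be admissible for the same $T_n$. Then there
is $R\in\cA$ such that, along a subsequence,
\[
\Av_{T_n}\la Z(\theta_t\omega),g_n(t)\otimes\tilde g_n(t)\ra
\to\E\la Z,R\ra\qquad\text{for all }Z\in\cZ.
\]
\end{lemma}

\begin{proof}
Let $G_n\equiv g_n\otimes\tilde g_n$ and denote the left side by
$\ell_n(Z)$. The averages $\Av_{T_n}\|G_n\|^2_{H^1}$ are bounded, so (b)
gives $\limsup_n|\ell_n(Z)|\le C(\E\|Z\|^2_{H^{-1}})^{1/2}$. Along a
diagonal subsequence, $\ell_n(Z)$ converges for all $Z\in\cZ$. The limit
extends to a bounded linear functional on $L^2(\Omega;H^{-1})$, and is
therefore represented by some $R\in L^2(\Omega;H^1)$. Testing with
$1_B\,e_0\otimes e_i$ and $1_B\,e_i\otimes e_0$ shows that $R$ takes
values in $H\otimes H$.

Let $Z\in\cZ_0$ be as in \eqref{Z}. By Lemma~\ref{energy}(ii), the
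function $y_n(t)\equiv b_\chi(\theta_t\omega)\la G_n(t),\zeta\ra$
satisfies
\[
y_n'=\la Z(\theta_t\omega),G_n\ra
-(\eps_n\lambda_i+\tilde\eps_n\lambda_j)\,y_n.
\]
Since the $y_n$ are uniformly bounded,
$\ell_n(Z)=O(T_n^{-1}+\eps_n+\tilde\eps_n)$. Hence $\E\la Z,R\ra=0$, and
$R\in\cA$.
\end{proof}

\begin{corollary}\label{key}
If $g_n$ is admissible, then for all $j$ with $\mu_j<\infty$ and all
$k\ge0$,
\begin{gather}
\Av_{T_n}\big(\la\nabla g_n,\nabla\psi_j\ra-\mu_j\la g_n,\psi_j\ra\big)
\to0,\label{key1}\\
\limsup_{n\to\infty}\Av_{T_n}\|(1-\Pi_k(t))g_n\|^2\le
\nu_{k+1}^{-1}\limsup_{n\to\infty}\Av_{T_n}\|\nabla g_n\|^2.
\label{key2}
\end{gather}
\end{corollary}

\begin{proof}
Let $\psi_j\in\Ran P_k$. The expression averaged in \eqref{key1} equals
$\la Z_k(\theta_t\omega),g_n\otimes\psi_j\ra$ for almost every $t$. By
Lemma~\ref{twoscale}, any subsequence of the averages has a further
subsequence converging to $\E\la Z_k,R\ra=a(P_k,R)-\nu_k(P_k,R)$ for
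some $R\in\cA$. This is zero by \eqref{EL}.

For \eqref{key2}, let $C$ be the upper limit on the right. Pass to a
subsequence realizing the upper limit on the left, and apply
Lemma~\ref{twoscale} with $\tilde g_n=g_n$. Testing with rational
combinations of the $1_B\,e_i\otimes e_j$ shows that $R=R^*\ge0$ almost
surely. So $R=\sum_m\alpha_mQ_m$ as in Lemma~\ref{alg}, with
$\alpha_m>0$. Put
\[
\rho_i\equiv\E\la Re_i,e_i\ra=\lim_n\Av_{T_n}\la g_n,e_i\ra^2.
\]
Then $\sum_i\lambda_i\rho_i\le C$. Since
$\sum_{i>N}\la g_n,e_i\ra^2\le\lambda_N^{-1}\|\nabla g_n\|^2$, we also
have $\Av_{T_n}\|g_n\|^2\to\sum_i\rho_i=\E\tr R$. Finally,
$\Av_{T_n}\|\Pi_kg_n\|^2\to(\Pi_k,R)$ because $\Pi_k\in\cZ$. By
\eqref{gap} and \eqref{hs}, the left side of \eqref{key2} therefore
equals
\begin{align*}
\E\tr R-(\Pi_k,R)&=\sum_m\alpha_m\,\E\|(1-\Pi_k)Q_m\|^2\\
&\le\nu_{k+1}^{-1}\sum_m\alpha_m\,a(Q_m,Q_m)
=\nu_{k+1}^{-1}\sum_i\lambda_i\rho_i\le\nu_{k+1}^{-1}C.\qedhere
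\end{align*}
\end{proof}

For any flow $v$, let $m(v,T)$ be the infimum of
$\int_0^T\|\nabla\psi\|^2dt$ over $H$-valued solutions of
$\partial_t\psi+v\cdot\nabla\psi=0$ on $[0,T]$ with $\|\psi\|=1$.

\begin{proof}[Proof of Theorem \ref{ergodic}]
Taking $g_n=\psi_l$ in \eqref{key1} gives \eqref{meanen}. Hence
$\mu(u_\omega)\le\mu_1$ and $\limsup_Tm(u_\omega,T)/T\le\mu_1$.
Conversely, suppose that $m(u_\omega,T_n)/T_n\to C<\infty$ for some
$T_n\to\infty$. Almost minimizers then form an admissible sequence, and
\eqref{key2} with $k=0$ gives $1\le C/\mu_1$. Since
$\mu(u_\omega)\ge\liminf_Tm(u_\omega,T)/T$ by definition, we conclude
that
\begin{equation}\label{mlim}
\mu(u_\omega)=\lim_{T\to\infty}\frac{m(u_\omega,T)}T=\mu_1.
\end{equation}

It remains to prove \eqref{avg}. Both operators there have norm at most
$e^{-\lambda_1\tau}$, so it is enough to treat bounded $\tau$. Let
$0<\eps_n\to0$ and $\tau_n\to\tau\in(0,\infty)$. Let $\phi_n$ solve
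\eqref{eq} with $\eps=\eps_n$, $\phi_n(0)\in H$, and $\|\phi_n(0)\|=1$.
Put $t_n\equiv\tau_n/\eps_n$ and
\[
c_{n,j}(\sigma)\equiv\la\phi_n(\sigma/\eps_n),\psi_j(\sigma/\eps_n)\ra.
\]
We must show that
\begin{equation}\label{goal}
D_n\equiv\Big\|\phi_n(t_n)-\sum_{\mu_j<\infty}e^{-\mu_j\tau_n}
c_{n,j}(0)\psi_j(t_n)\Big\|\to0.
\end{equation}
By \eqref{en},
\begin{equation}\label{adm}
\Av_{\sigma/\eps_n}\|\nabla\phi_n\|^2\le\frac1{2\sigma}.
\end{equation}
So $\phi_n$ is admissible for $T_n=\sigma_n/\eps_n$ whenever
$\sigma_n\to\sigma>0$.

We first follow a single coefficient. Lemma~\ref{energy}(i) gives
$\frac d{dt}\la\phi_n,\psi_j\ra=-\eps_n\la\nabla\phi_n,\nabla\psi_j\ra$,
and so
\[
c_{n,j}(\sigma)=c_{n,j}(0)-\mu_j\int_0^\sigma c_{n,j}+q_n(\sigma),
\]
where
\[
q_n(\sigma)\equiv-\eps_n\int_0^{\sigma/\eps_n}
\big(\la\nabla\phi_n,\nabla\psi_j\ra-\mu_j\la\phi_n,\psi_j\ra\big)dt.
\]
The $q_n$ are uniformly bounded on bounded intervals, by \eqref{adm},
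\eqref{meanen}, and the Cauchy--Schwarz inequality. By \eqref{key1},
$q_n(\sigma_n)\to0$ whenever $\sigma_n\to\sigma>0$. Solving the integral
equation and using dominated convergence, we find that
\begin{equation}\label{coef}
c_{n,j}(\sigma)-e^{-\mu_j\sigma}c_{n,j}(0)
=q_n(\sigma)-\mu_j\int_0^\sigma e^{-\mu_j(\sigma-s)}q_n(s)\,ds\to0
\end{equation}
locally uniformly in $\sigma\in(0,\infty)$.

Next we bound the part of $\phi_n(t_n)$ orthogonal to $\Ran\Pi_k(t_n)$.
Fix $k$ and $\delta\in(0,\tau)$, and let
\[
F_n(\sigma)\equiv\sum_{j\le d_1+\dots+d_k}e^{-2\mu_j\sigma}c_{n,j}(0)^2.
\]
By \eqref{coef},
$\|(\Pi_k\phi_n)(\sigma/\eps_n)\|^2=F_n(\sigma)+o(1)$ uniformly for
$\sigma\in[\tau_n-\delta,\tau_n]$. Both $\|\phi_n\|$ and $F_n$ are
nonincreasing. Using \eqref{key2} and \eqref{adm} in the last step, we
get
\begin{align*}
\|\phi_n(t_n)\|^2
&\le\frac1\delta\int_{\tau_n-\delta}^{\tau_n}
\|\phi_n(\sigma/\eps_n)\|^2d\sigma\\
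&\le F_n(\tau_n-\delta)
+\frac{\tau_n}\delta\Av_{t_n}\|(1-\Pi_k)\phi_n\|^2+o(1)\\
&\le F_n(\tau_n-\delta)+\frac1{2\delta\nu_{k+1}}+o(1).
\end{align*}
For all $\mu\ge0$ and $\sigma>\delta$,
\[
e^{-2\mu(\sigma-\delta)}-e^{-2\mu\sigma}
\le2\mu\delta\,e^{-2\mu(\sigma-\delta)}\le\frac\delta{\sigma-\delta}.
\]
As $\sum_jc_{n,j}(0)^2\le1$, this gives
$F_n(\tau_n-\delta)-F_n(\tau_n)\le\delta/(\tau_n-\delta)$. Subtracting
$\|(\Pi_k\phi_n)(t_n)\|^2=F_n(\tau_n)+o(1)$ from the bound on
$\|\phi_n(t_n)\|^2$, we obtain
\[
\limsup_{n\to\infty}\|(1-\Pi_k(t_n))\phi_n(t_n)\|^2
\le\frac\delta{\tau-\delta}+\frac1{2\delta\nu_{k+1}}.
\]
The terms with $j>d_1+\dots+d_k$ in \eqref{goal} add up to a vector of
norm at most $e^{-\nu_{k+1}\tau_n}$. Together with \eqref{coef}, this
yields
\[
\limsup_{n\to\infty}D_n\le
\Big(\frac\delta{\tau-\delta}+\frac1{2\delta\nu_{k+1}}\Big)^{1/2}
+e^{-\nu_{k+1}\tau}.
\]
Letting $k\to\infty$ and then $\delta\to0$ proves \eqref{goal}. The last
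assertion of the theorem follows because the sum in \eqref{avg} has
operator norm $e^{-\mu_1\tau}$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec3}

The upper bound in \eqref{mainlim} comes from iterating a finite-time
estimate. For smooth flows, the corresponding expansion of the leading
singular value is due to Karrasch and Schilling \cite{KS}. For the lower
bound we construct an optimal ergodic measure on the hull, as in
semi-uniform ergodic theorems \cite{SS}, and apply
Theorem~\ref{ergodic} to it. Both steps need the following lemma.

\begin{lemma}\label{compact}
Let $v_n\to v$ weakly in $L^2([0,T];L^2_\sigma)$ and
$0\le\eps_n\to\eps$. Let $g_n$ be $H$-valued solutions of \eqref{eq} on
$[0,T]$ with flows $v_n$, diffusivities $\eps_n$, and $\|g_n(0)\|=1$.

(i) If $\int_0^T\|\nabla g_n\|^2dt$ is bounded, then a subsequence
converges to a solution $g$ for $v$ and $\eps$. The convergence is
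strong in $L^2([0,T];H)$, weak in $L^2([0,T];H^1)$, and weak in $H$ at
each time.

(ii) If $\eps=0$, then $m(v,T)\le\liminf_n\int_0^T\|\nabla g_n\|^2dt$.
\end{lemma}

\begin{proof}
(i) By \eqref{weak}, each coefficient $\la g_n,e_i\ra$ is bounded in
$H^1(0,T)$. So along a subsequence every coefficient converges
uniformly. The gradient bound then gives all three modes of convergence.
Since $v_n\cdot\nabla\zeta\to v\cdot\nabla\zeta$ weakly in $L^2$, we can
pass to the limit in \eqref{weak}.

(ii) We may assume that the integrals converge to a finite limit. Then
$\|g_n(t)\|\to1$ uniformly by \eqref{en}. So the limit $g$ from (i) has
norm one and competes in the definition of $m(v,T)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $u$ has bounded energy, $\Omega\equiv\Omega(u)$ is compact and
metrizable, and $(t,v)\mapsto\theta_tv$ is continuous. By
Lemma~\ref{compact}(ii), $m(\cdot,T)$ is lower semicontinuous on
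$\Omega$. Solutions of \eqref{tr} conserve the norm, so
\begin{equation}\label{super}
m(v,T+T')\ge m(v,T)+m(\theta_Tv,T').
\end{equation}
Let
\[
\Lambda'\equiv\sup_{T>0}\ \min_{v\in\Omega}\frac{m(v,T)}T.
\]
By \eqref{super}, $\mu(v)\ge\Lambda'$ for all $v\in\Omega$. That is,
$\Lambda'\le\Lambda(u)$.

Fix $T>0$ and $0<K<\min_vm(v,T)$. By Lemma~\ref{compact}(ii) and
compactness of $\Omega$, there is $\eps_0>0$ such that
$\int_0^T\|\nabla\phi\|^2dt\ge K\|\phi(0)\|^2$ for every $H$-valued
solution of \eqref{eq} with $\eps<\eps_0$ and with a flow in $\Omega$.
Then \eqref{en} gives $\|\phi(T)\|\le e^{-\eps K}\|\phi(0)\|$. We apply
this $\lfloor\tau/\eps T\rfloor$ times, let $\eps\to0$, and optimize in
$K$ and $T$. The result is
\begin{equation}\label{upper}
\limsup_{A\to\infty}\ \sup_{v\in\Omega}\|S^A_v(\tau)\|_\op
\le e^{-\Lambda'\tau}.
\end{equation}
If $\Lambda'=\infty$, the proof is complete.

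Assume now that $\Lambda'<\infty$. For each integer $N\ge1$, choose
$v_N\in\Omega$ with $m(v_N,N)\le\Lambda'N$. Let $\PP$ be a weak limit
point of the measures
$\PP_N\equiv\frac1N\int_0^N\delta_{\theta_sv_N}ds$. It is invariant. Fix
$T<N$. For $s\in[0,T)$, inequality \eqref{super} bounds the sum of
$m(\theta_{s+lT}v_N,T)$ over the integers $l\ge0$ with $s+lT\le N-T$ by
$\Lambda'N$. Integration in $s$ gives
\[
\int_0^{N-T}m(\theta_sv_N,T)\,ds\le T\Lambda'N.
\]
So $\int\min\{m(v,T),L\}\,d\PP_N\le T\Lambda'+LT/N$ for every $L>0$.
Lower semicontinuity and monotone convergence yield
$\int m(v,T)\,d\PP\le T\Lambda'$. By Fatou's lemma along integer $T$,
\begin{equation}\label{opt}
\int_\Omega\liminf_{n\to\infty}\frac{m(v,n)}n\,d\PP(v)\le\Lambda'.
\end{equation}
Passing to a suitable ergodic component, we may assume that $\PP$ is
ergodic.

Let $\hat u(v)\equiv\lim_nn\int_0^{1/n}v(t)\,dt$ when this limit exists
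in $L^2_\sigma$, and $\hat u(v)\equiv0$ otherwise. This is a Borel
function. For each $v$, the Lebesgue differentiation theorem gives
$\hat u(\theta_tv)=v(t)$ for almost every $t$. Hence
$\E\|\hat u\|^2=\E\int_0^1\|v(t)\|^2dt<\infty$, and
Theorem~\ref{ergodic} applies. By \eqref{mlim} and \eqref{opt}, any
$v\in\Omega_0$ satisfies
\[
\Lambda(u)\le\mu(v)=\mu_1\le\Lambda'\le\Lambda(u).
\]
Thus $\Lambda'=\Lambda(u)=\mu(v)$ and
$\|S^A_v(\tau)\|_\op\to e^{-\Lambda(u)\tau}$.

Finally, choose $s_n$ with $\theta_{s_n}u\to v$. For fixed $A$,
Lemma~\ref{compact}(i), \eqref{en}, and uniqueness show that
$S^A_{\theta_{s_n}u}(\tau)\to S^A_v(\tau)$ in the weak operator
topology. Therefore
$\sup_s\|S^A_{\theta_su}(\tau)\|_\op\ge\|S^A_v(\tau)\|_\op$. Together
with \eqref{upper}, this proves \eqref{mainlim}.
\end{proof}

\section{Relaxation for periodic and renewing flows}\label{sec4}

In two cases the projections $P_k$ have additional structure, and $\mu$
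can be read off from a bounded time interval. We begin with periodic
flows.

\begin{proof}[Proof of Theorem \ref{periodic}]
Apply Theorem~\ref{ergodic} with $\Omega=\R/p\Z$,
$\theta_t\omega=\omega+t$, and $\hat u=u$. The set $\Omega_0$ is
invariant and nonempty, so it is all of $\Omega$. The hull of $u$
consists of its translates. Hence $\Lambda(u)=\mu(u)=\mu_1$, and the
first limit in \eqref{perlim} holds.

Take $\omega=0$. The projections $P_k(t)$ are $p$-periodic, so
$\psi(0)\mapsto\psi(p)$ defines an orthogonal map $V_k$ of the
finite-dimensional space $\Ran P_k(0)$. If $\mu_1<\infty$, a complex
unit eigenvector of $V_1$ generates a mean-zero Floquet solution $\psi$.
The function $\|\nabla\psi\|$ is periodic, so \eqref{meanen} gives
$\frac1p\int_0^p\|\nabla\psi\|^2dt=\mu_1$. Conversely, let $\psi$ be any
mean-zero Floquet solution of norm one. Applying \eqref{mu} to its real
and imaginary parts gives $\frac1p\int_0^p\|\nabla\psi\|^2dt\ge\mu_1$.
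This proves the variational formula. Subtracting the mean from a Floquet
solution leaves a Floquet solution, so the last claim of the theorem
follows too.

It remains to consider $\gamma_A$. Let $n_A\equiv\lceil A/p\rceil$ and
$\tau_A\equiv n_Ap/A$, so that $\tau_A\to1$. By \eqref{avg},
\[
S^A_u(p/A)^{n_A}=S^A_u(\tau_A)
=\sum_{\nu_k<\infty}e^{-\nu_k\tau_A}V_k^{n_A}P_k(0)+o(1)
\]
in operator norm. Each sequence $A\to\infty$ has a subsequence along
which every $V_k^{n_A}$ converges to an orthogonal map $W_k$. Along it,
the operators above converge in norm to $\sum_ke^{-\nu_k}W_kP_k(0)$.
This limit is compact and has spectral radius $e^{-\mu_1}$. The spectral
radius, as a function on bounded operators with the norm topology, is
continuous at every compact operator \cite{Ne}. Hence
$e^{-\gamma_A\tau_A}=r_A^{n_A}\to e^{-\mu_1}$, that is,
$\gamma_A\to\mu_1$.
\end{proof}

Now let $w_n$, $n\in\Z$, be independent and identically distributed in
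$L^2([0,1];L^2_\sigma)$, with $\E\int_0^1\|w_0\|^2dt<\infty$. They
define the {\it renewing flow} $u(n+t)\equiv w_n(t)$, $t\in[0,1)$. Call
a nonrandom finite-dimensional subspace $\{0\}\ne Y\subset H$ {\it
preserved} if, almost surely, every element of $Y$ is the initial value
of a solution of \eqref{tr} on $[0,1]$ with $\psi(1)\in Y$. For such $Y$
let
\[
\mathcal E(Y)\equiv\frac1{\dim Y}\,\E\sum_j\int_0^1\|\nabla\xi_j\|^2dt,
\]
where the solutions $\xi_j$ start from an orthonormal basis of $Y$. The
sum does not depend on the basis. The following is a counterpart of the
criterion in \cite{CHV}, with almost sure convergence and an exact rate.

\begin{theorem}
Let $u$ be a renewing flow, and let $\mu$ be the infimum of
$\mathcal E(Y)$ over preserved subspaces $Y$. Then almost surely
$\|S^A_u(\tau)\|_\op\to e^{-\mu\tau}$ for all $\tau>0$.
\end{theorem}

\begin{proof}
Let $\Omega$ be the suspension, with roof $1$, of the shift on sequences
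$w=(w_n)$. It is ergodic, and $u=u_{(w,0)}$. Since $\Omega_0$ is
invariant, it contains $(w,0)$ for almost every $w$. By
Theorem~\ref{ergodic}, it suffices to show that $\mu=\mu_1$. The
solution operators and Dirichlet integrals below are measurable in $w$
by Lemma~\ref{compact}.

If $Y$ is preserved, then the $\xi_j$ almost surely extend to
$[0,\infty)$. The sums $\sum_j\int_n^{n+1}\|\nabla\xi_j\|^2dt$ are
independent and identically distributed, because they do not depend on
the choice of an orthonormal basis of $Y$ at time $n$. So almost surely
\begin{equation}\label{lln}
\frac1{\dim Y}\sum_j\Av_T\|\nabla\xi_j\|^2\to\mathcal E(Y).
\end{equation}
Hence $\mu_1\le\mathcal E(Y)$, and $\mu_1\le\mu$.

Conversely, assume $\mu_1<\infty$. Let $Y(w)$ be the sum of the spaces
$\Ran P_k(0)$ with $\nu_k=\mu_1$, taken at $\omega=(w,0)$. By
\eqref{avg}, it is the top eigenspace of $\lim_AS^A_u(1)^*S^A_u(1)$. So
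it is almost surely a measurable function of $(w_n)_{n\ge0}$. Replacing
$\theta_t$ by $\theta_{-t}$ and $\hat u$ by $-\hat u$ changes neither
$\cA$ nor the two forms on it, so the same $P_k$ serve for the reversed
flow. Thus $Y(w)$ is also almost surely a measurable function of
$(w_n)_{n<0}$. By independence, it almost surely equals a fixed space
$Y$.

The $\psi_j$ with $\mu_j=\mu_1$ carry $Y(w)$ at time $0$ to
$Y((w_{n+1})_n)$ at time $1$, so $Y$ is preserved. Comparing \eqref{lln}
with \eqref{meanen} gives $\mathcal E(Y)=\mu_1$.
\end{proof}

\end{document}
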